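# Proof of successive chiral-glass and spin-glass transitions in inhomogeneous Gaussian Heisenberg spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any $0<T_1<T_2$, we construct a nearest-neighbor isotropic Heisenberg spin glass on the simple cubic lattice whose spin-glass transition lies exactly at $T_1$ and whose chiral-glass transition lies exactly at $T_2$. The couplings are independent centered Gaussians with position-dependent variances. The same three phases occur with identically distributed Gaussian couplings on certain non-Euclidean graphs of bounded degree. The homogeneous cubic model is not decided.

A noncoplanar state of Heisenberg spins breaks both spin rotation and spin inversion. Kawamura proposed that in a three-dimensional (3D) spin glass (SG) the two symmetries break separately [1]. On cooling, the scalar chiralities would freeze into a chiral glass (CG) at $T_{CG}$, and the spins only at a lower temperature $T_{SG}$. This spin-chirality decoupling underlies the chirality scenario of experimental SG transitions [2].

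The evidence is numerical and disputed. For the cubic lattice with Gaussian couplings, Lee and Young found a single transition [3]. Viet and Kawamura obtained $T_{CG}=0.145(4)$ and $T_{SG}=0.120(6)$ from linear sizes up to 32 [4]. Fernandez *et al.* reached size 48 and found their data compatible with a common transition [5]. Ogawa, Uematsu and Kawamura then reported $T_{CG}=0.142(1)$ and $T_{SG}=0.131^{+0.001}_{-0.006}$ [6]. Each conclusion depends on an extrapolation in size.

Exact results cover other situations. In a regularly frustrated XY ladder the chiral correlation length outgrows the spin correlation length, but neither variable orders at $T>0$ [7]. For Ising spins, SG order has been proved on hierarchical lattices [8,9]. We know of no earlier proof of $T_{CG}>T_{SG}>0$ for a Heisenberg SG with independent Gaussian couplings.

Here we give such a proof and locate both transitions exactly. We keep the lattice, the Hamiltonian and the order parameters of Ref. [4], but let the variance depend on the bond. The separation comes from the weak bonds of the Gaussian distribution. At low $T$, a path of $m$ bonds loses its sign at a rate of order $mT$, whereas its mean-square bending angle is of order $Tm\ln m$.

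The Hamiltonian is
$$
\mathcal H=-\sum_{\langle ij\rangle}J_{ij}\,\vec S_i\cdot\vec S_j,\qquad J_{ij}=w_{ij}g_{ij}, \tag{1}
$$
with three-component unit spins, independent standard Gaussians $g_{ij}$ and deterministic $w_{ij}\ge0$. We write $\beta=1/T$. The symbols $\langle\cdot\rangle$ and $\mathrm{Var}$ denote the thermal mean and variance, and $[\cdot]$ the disorder average. Since the couplings are independent and symmetric, $[\langle\vec S_i\cdot\vec S_j\rangle]=0$ for $i\ne j$.

The chirality of a triple $t=(i,j,k)$ is $\chi_t=\vec S_i\cdot(\vec S_j\times\vec S_k)$. On the cubic lattice we use triples of consecutive collinear sites, and on other graphs all paths of two bonds. For $N$ sites and $N_t$ triples, the second moments of the spin and chiral overlaps are
$$
q_{SG}^{(2)}=\frac1{N^2}\sum_{i,j}[\langle\vec S_i\cdot\vec S_j\rangle^2],\qquad
q_{CG}^{(2)}=\frac1{N_t^2}\sum_{t,t'}[\langle\chi_t\chi_{t'}\rangle^2]. \tag{2}
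$$

**Theorem 1.** *Let $0<T_1<T_2$. There are numbers $w_{ij}$ on the nearest-neighbor bonds of $\mathbb Z^3$, and boxes of bounded aspect ratio increasing to $\mathbb Z^3$, such that with free boundary conditions*
$$
\begin{aligned}
\liminf q_{SG}^{(2)}&>0\quad(T<T_1),&\qquad \lim q_{SG}^{(2)}&=0\quad(T>T_1),\\
\liminf q_{CG}^{(2)}&>0\quad(T<T_2),&\qquad \lim q_{CG}^{(2)}&=0\quad(T>T_2).
\end{aligned} \tag{3}
$$
*The volume average of $w_{ij}^p$ stays bounded for every $0<p<2$.*

These $w_{ij}$ are nonperiodic and unbounded, and many vanish. Unequal variances can be avoided by changing the graph. A *decoration* replaces each vertex and each edge of a base graph by a fixed finite graph.

**Theorem 2.** *Let $0<T_1<T_2$ and $\Delta,\delta>0$, and let $I\subset(0,\infty)\setminus\{T_1,T_2\}$ be compact. There is a decoration, with identically distributed centered Gaussian couplings, for which the following holds at every $T\in I$. Along any growing sequence of base graphs of degree at most $\Delta$, the two vanishing statements in (3) hold. If the Laplacian spectral gaps of the base graphs are at least $\delta$, all of (3) holds.*

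We begin with the element that separates chirality from direction. Take two frames $F,F'\in O(3)$ whose columns are spins, like the trihedra of Ref. [10]. For $a=1,2,3$, join their $a$-th columns by a path of $m$ bonds. We call this a *step*. Its $3m$ couplings $g=(g_e)$ are standard Gaussians.

Integrating out the inner spins gives a probability density $p_g(R)$ for $R=F^{\mathsf T}F'$, relative to normalized Haar measure. It depends only on the diagonal of $R$, so $p_g(R^{-1})=p_g(R)$. On $L^2(O(3))$ put $(U_R\phi)(F)=\phi(FR)$ and $P_g=\int p_g(R)U_R\,dR$. Then $P_g1=1$ and $P_g\det=\mu_g\det$, where $\mu_g=\langle\det R\rangle$. Define
$$
\lambda(T)=[\mu_g^2],\qquad
\rho(T)=\sup\big\{[\|P_g\phi\|_2^2]:\ \|\phi\|_2=1,\ \phi\perp1,\ \phi\perp\det\big\}. \tag{4}
$$
Both are continuous in $T$.

**Lemma 1.** *Let $a_0=3\sqrt{2/\pi}$. There is an absolute constant $c_0>0$ such that, for each sufficiently large fixed $m$,*
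$$
\lim_{T\to0}\frac{1-\lambda}{T}=a_0m,\qquad
\liminf_{T\to0}\frac{1-\rho}{T}\ge c_0\,m\ln m. \tag{5}
$$
*Moreover, $\lambda$ is strictly decreasing for small $T$. Both $\lambda$ and $\rho$ are bounded away from 1 on every half-line $T\ge T_0>0$.*

*Proof.* Fix $F=1$, and let $x_e$ be the scalar product across bond $e$. Gaussian integration by parts gives
$$
[\mathrm{Var}\,x_e]=T[g_e\langle x_e\rangle]\le T\sqrt{2/\pi}. \tag{6}
$$
Call a configuration *straight* if all $|x_e|\ge1-\eta$. For small $\eta$, straightness implies $\det R=\prod_e\mathrm{sgn}\,x_e$. Two straight replicas with opposite determinants therefore satisfy $\sum_e(x_e-x_e')^2\ge4(1-\eta)^2$. Now $1-\lambda$ is twice the probability of opposite determinants, so (6) yields
$$
1-\lambda\le\frac{a_0mT}{(1-\eta)^2}+4\Pr(\text{not straight}).
$$

If $|x_f|=1$ for all $f\neq e$, two axes of $F'$ agree up to sign with those of $F$. Then so does the third, and $|x_e|=1$. By compactness, a configuration that is not straight has two bonds with $|x_e|\le1-\eta'$, for some $\eta'>0$. Its energy exceeds the minimum $-\sum|g_e|$ by at least $\eta's$, where $s$ is the second smallest $|g_e|$.

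Comparison with a neighborhood of the minimum bounds the thermal probability of such configurations by $C(1+\beta|g|)^Ce^{-\beta\eta's}$. Since $\Pr(s<T^{2/3})=O(T^{4/3})$, we get $\Pr(\text{not straight})=o(T)$. Letting $\eta\to0$ gives $\limsup(1-\lambda)/T\le a_0m$.

For the reverse bound, put $g_e=yT$ and keep the other couplings fixed and nonzero. As $T\to0$ the other bonds saturate, which forces $x_e=\pm1$. Reverse all spins on the $F'$ side of $e$ along its path, including the column of $F'$. This changes the signs of $x_e$ and $\det R$ and no other $x_f$. The two values thus have weights $e^{\pm y}$, and $\mu_g^2\to\tanh^2y$. Summing over $e$ and using Fatou's lemma,
$$
\liminf\frac{1-\lambda}{T}\ge\frac{3m}{\sqrt{2\pi}}\int\mathrm{sech}^2y\,dy=a_0m.
$$

The quantity $\mu_g$ depends on $T$ only through $\beta g$. With $\tau=T^2$, rescaling the Gaussian integral gives $1-\lambda=\tau^{3m/2}f(\tau)$, where $f$ is the Laplace transform of a positive measure. So $f$ is convex, and its asymptotic form $f\sim a_0m\,\tau^{(1-3m)/2}$ may be differentiated. This gives $d(1-\lambda)/d\tau\sim\frac12a_0m\,\tau^{-1/2}>0$.

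We turn to $\rho$. Let $r_a=\sum1/|g_e|$ along path $a$, and let $b=\sqrt{2/\pi}\,m\ln m$. Since $\Pr(1/|g_e|>y)\sim\sqrt{2/\pi}/y$, the generalized weak law of large numbers [11] gives $r_a/b\to1$ in probability as $m\to\infty$. For large $m$, all three $r_a$ lie in $[b/2,2b]$ with probability at least $1/2$.

Fix such a $g$. The energy has a unique nondegenerate minimum, at which $R$ is a diagonal sign matrix $E$. Write $R=Ee^{\omega}$, with rotation vector $\omega$. To second order, path $a$ acts as a spring of energy $(|\omega|^2-\omega_a^2)/(2r_a)$. By Laplace's method, the density of $\omega/\sqrt{bT}$ converges locally uniformly to a centered Gaussian density with variances in $[1/4,1]$.

Let $B$ be the set of rotations by an angle $\theta\le\sqrt{bT}$. For small $T$, with probability at least $1/3$, the density $p_g$ exceeds an absolute constant times the uniform probability density on $EB$. Averaging $U_R$ over $B$ multiplies functions of angular momentum $l$ by
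$$
k_l=\frac1{2l+1}\sum_{|j|\le l}\mathbb E_B\cos j\theta .
$$
The variable $\theta/\sqrt{bT}$ has density comparable to $t^2$ on $[0,1]$. Hence $1-|\mathbb E_B\cos j\theta|\ge cbT$ for all $j\ne0$, and $1-k_l^2\ge cbT$ for all $l\ge1$, with absolute constants. The functions in (4) contain only $l\ge1$, and
$$
1-\|P_g\phi\|_2^2=\tfrac12\iint\|U_R\phi-U_{R'}\phi\|_2^2\,p_g(R)p_g(R')\,dR\,dR'.
$$
Restricting both integrals to $EB$ proves the second part of (5).

Finally, $p_g\ge e^{-2\beta\sum|g_e|}$. So the norm of $P_g$ on the complement of the constants is at most $1-e^{-2\beta\sum|g_e|}$, which proves the last claim. ∎

Multiplying all couplings by a constant rescales $T$, so we may fix $T_1/T_2$ and take $T_2$ as small as we like. First choose $m$ large, with $c_0\ln m\ge8a_0T_2/T_1$. For small $T\ge T_1/2$, Lemma 1 gives $1-\sqrt\rho\ge(1-\rho)/2\ge\frac32a_0mT_2$. Taking $T_2$ small, we obtain
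$$
\sqrt{\rho(T)}<\lambda(T_2)\quad(T\ge T_1/2),\qquad
\mathrm{sgn}\big(\lambda(T)-\lambda(T_2)\big)=\mathrm{sgn}(T_2-T). \tag{7}
$$
We also need $\kappa(T)=[\mathcal L(\beta g_e)^2]$, where $\mathcal L(K)=\coth K-1/K$. It is strictly decreasing in $T$.

Next we build frames out of ordinary spins. A *triad* $X=(X^1,X^2,X^3)$ consists of three spins, each pair of which is coupled to $n$ auxiliary spins of its own by standard Gaussian bonds. Randomness in these bonds favors right angles, as in Slonczewski's mechanism for biquadratic exchange [12]. Let $\nu$ be the law of $X$ after the auxiliary spins are integrated out. Call $X$ *rigid* if $|X^a\cdot X^b|\le n^{-1/8}$ for $a\neq b$.

**Lemma 2.** *With probability at least $1-Cn^{-1/6}$, $\nu(X\text{ not rigid})\le Ce^{-cn^{3/4}}$.*

*Proof.* An auxiliary spin with couplings $J,J'$ contributes to the log-weight
$$
\varphi(x)=\ln\frac{\sinh h}{h}=\sum_{k\ge1}\ln\Big(1+\frac{h^2}{\pi^2k^2}\Big),\qquad h^2=\beta^2(J^2+J'^2+2JJ'x),
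$$
where $x=X^a\cdot X^b$. The mean $[\varphi]$ is even, and $-C\le[\varphi]''\le-c$ on $[-1,1]$.

Subtract the value at $x=0$ and integrate the derivative. The centered sum of $n$ such terms then has expected supremum $O(\sqrt n)$. For all three pairs it is at most $n^{2/3}$, with the stated probability. Nonrigid triads then have total weight at most $e^{-cn^{3/4}+3n^{2/3}}$. Triads with all $|x|\le n^{-1/2}$ have weight at least $cn^{-3/2}e^{-3n^{2/3}}$. ∎

Regard $X$ as a matrix, and let $\hat X\in O(3)$ be its polar factor. By $O(3)$ invariance, under $\nu$ this factor is Haar distributed and independent of $X^{\mathsf T}X$. For rigid triads, $|X-\hat X|\le Cn^{-1/8}$.

We now amplify the difference found in Lemma 1 by parallel connection. For an integer $\ell$, a *link* between triads $X$ and $Y$ consists of two parts:

- $N_1=\lceil\lambda(T_2)^{-\ell}\rceil$ *chains*, each made of $\ell$ steps in series, with new triads at the junctions;
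- for each pair $(a,b)$, $N_2=\lceil\kappa(T_1)^{-\ell}\rceil$ *threads*, each a path of $\ell$ bonds from $X^a$ to $Y^b$.

Balancing a number of branches against a second moment is the idea of the Kesten–Stigum threshold [13]. All couplings in a link are standard Gaussians. We take $n=\lceil e^{9A\ell}\rceil$, where $A=1-\ln\lambda(T_2)-\ln\kappa(T_1)$.

Given a base graph of bounded degree, place a triad, called a *hub*, at each vertex and a link on each edge. Adjacent links may have values of $\ell$ differing by one, and a hub uses the largest $n$ among its links. The hubs have joint law proportional to $\prod_x\nu_x(dX_x)\prod_{xy}W_{xy}(X_x,X_y)$. Here $W$ is the Boltzmann factor of a link, integrated over its interior.

From now on a quantity is *small* if it is at most $Ce^{-c\ell}$. An event is *likely* if its complement has small probability. The constants are uniform on compact subsets of the stated temperature ranges. They depend on the base graph only through its maximal degree.

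Let $M=\beta\sum|J_e|$, summed over the bonds of a link other than those to auxiliary spins. It is likely that $M\le e^{A\ell}$ and that the conclusion of Lemma 2 holds for all triads of the link. A link changes the log-weight of a hub by at most $2M$, which is much less than $n^{3/4}$. It is therefore likely that
$$
\Pr(\text{a given hub is not rigid}\mid\text{all other hubs})\ \text{ is small.} \tag{8}
$$

To prove order we need an estimate that holds whatever the rest of the system does.

**Lemma 3.** *Let $\pi$ be a probability measure and $x$ an observable with values in $[-1,1]$. Let $u_i$ be odd $C^1$ functions with $|u_i|\le1$ and $0\le a_i\le u_i'\le4a_i$. Let $\epsilon_i$ be independent fair signs, and let $G\propto\pi\,e^{\sum_i\epsilon_iu_i(x)}$. Then*
$$
\mathbb E_\epsilon\mathrm{Var}_G\,x\le4e^4\Big(\sum_ia_i^2\Big)^{-1/2}.
$$

*Proof.* Let $G_t$ be $G$ with $\epsilon_i$ replaced by $t\in[-1,1]$. Its density relative to $G$ is at least $e^{-4}$. Hence
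$$
\mathbb E_{\epsilon_i}\,\epsilon_i\langle u_i\rangle_G=\tfrac12\int_{-1}^1\mathrm{Var}_{G_t}u_i\,dt\ge e^{-4}a_i^2\,\mathbb E_{\epsilon_i}\mathrm{Var}_G\,x .
$$
Average over the other signs and sum over $i$. The left side is at most
$$
\mathbb E\sup_x\Big|\sum_i\epsilon_iu_i(x)\Big|\le\int_0^1\mathbb E\Big|\sum_i\epsilon_iu_i'(y)\Big|\,dy\le4\Big(\sum_ia_i^2\Big)^{1/2}.\qquad∎
$$

**Lemma 4.** *Consider a link between hubs $X$ and $Y$.*

*(i) For $T>T_1$, the following is likely. On rigid pairs, $\ln W$ differs by a uniformly small amount from a function invariant under independent proper rotations of $X$ and $Y$. For $T>T_2$, this function can be taken constant.*

*(ii) In the full Gibbs state, $[\mathrm{Var}(\det X\det Y)]$ is small for $T<T_2$. For $T<T_1$, $[\mathrm{Var}(X^a\cdot Y^b)]$ is small for all $a,b$.*

*Proof.* Consider first a thread, with $K_j=\beta g_j$ and $x=X^a\cdot Y^b$. Its normalized weight has the Legendre expansion
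$$
v(x)=\sum_{l\ge0}(2l+1)P_l(x)\prod_{j=1}^\ell b_l(K_j)=1+3\alpha x+r(x),\qquad\alpha=\prod_j\mathcal L(K_j).
$$
Here $b_l=I_{l+1/2}/I_{1/2}$ for positive argument, and $b_l$ has the parity of $l$.

For $l\ge2$ we have $|b_l|\le b_2=1-3\mathcal L/K\le\mathcal L^2$. The last inequality says $\mathcal L'\le\mathcal L/K$, which follows from the concavity of $\mathcal L$ on $K>0$. On the first bond we use instead $|b_l(K)|\le|K|^l/(2l+1)!!$ and $|\mathcal L(K)|\ge|K|/(3+|K|)$. Together with $|P_l'|\le l^2$, these bounds give
$$
\|r\|_{C^1}\le D\alpha^2,\qquad D=Ce^{2|K_1|}\ge1 .
$$

The probability that some thread has $D|\alpha|>1/100$ is at most $C_pN_2[|\mathcal L|^p]^{\ell-1}$. This is small for large $p$, because $|\mathcal L|<1$. Otherwise, every thread satisfies
$$
\ln v(x)=e(x)+\epsilon\,u(x),\qquad|e|\le CD\alpha^2,\qquad|\alpha|\le u'\le4|\alpha|.
$$
Here $e$ is even, $u$ is odd, and both depend only on the $|K_j|$. The sign $\epsilon=\mathrm{sgn}\,\alpha$ is fair and independent of the $|K_j|$.

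For $T>T_1$, the quantity $N_2\kappa^\ell$ is small. The even parts sum to $O(N_2\kappa^\ell)$ in expected supremum. The odd parts sum to $O((N_2\kappa^\ell)^{1/2})$, by the last display in the proof of Lemma 3. So it is likely that the threads contribute a small amount to $\ln W$, apart from a constant.

For $T<T_1$, the sum $\sum_i\alpha_i^2$ over the threads of one pair has mean $N_2\kappa^\ell\ge e^{c\ell}$. Its variance is at most its mean, so it is likely to exceed $e^{c\ell}/2$. Condition on everything except the signs $\epsilon_i$ and apply Lemma 3. This proves the second claim of (ii). Since $\det X\det Y=\det(X^{\mathsf T}Y)$ is a Lipschitz function of the nine scalar products, it also proves the first claim for $T<T_1$.

It remains to treat the chains for $T\ge T_1/2$. Let $X$ and $Y$ be rigid. Replace them, and all junction triads, by their polar factors. It is likely that this changes the total log-weight by at most
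$$
CMn^{-1/8}+C\ell N_1e^{2M-cn^{3/4}},
$$
which is small. The weight of one chain then becomes a convolution,
$$
p_{g^1}*\cdots*p_{g^\ell}(R)=1+\mu\det R+\zeta(R),\qquad R=\hat X^{\mathsf T}\hat Y,\qquad\mu=\prod_j\mu_{g^j}.
$$

The remainder is $\zeta=P_{g^\ell}\cdots P_{g^2}\,p_{g^1}^\perp$, where $\perp$ removes the components along $1$ and $\det$. Use Cauchy–Schwarz for the last step and (4) for the $\ell-2$ middle steps. Since $[\|p_g\|_2^2]<\infty$, we get $[\sup|\zeta|]\le C\rho^{(\ell-2)/2}$. By (7), it is likely that $\sum_i\sup|\zeta_i|$, summed over all chains, is small.

It is also likely that all $|\mu_i|\le1/2$. Indeed, the failure probability is at most $N_12^p[|\mu_g|^p]^\ell$, and $|\mu_g|<1$. Thus the chains contribute
$$
\text{const}+\mathcal K\det\hat X\det\hat Y+\text{small},\qquad\mathcal K=\sum_{i=1}^{N_1}\mathrm{artanh}\,\mu_i, \tag{9}
$$
to $\ln W$. This proves the first claim of (i).

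Given their moduli, the $\mu_i$ have independent fair signs. For $T>T_2$, the second moment of $\mathcal K$ on the event that all $|\mu_i|\le1/2$ is $O(N_1\lambda^\ell)$. This is small by (7), which completes (i).

For $T_1/2\le T<T_2$, it is likely that $\sum_i\mu_i^2\ge e^{c\ell}/2$. Let $\pi$ be the Gibbs state with these chains deleted, conditioned on $X$ and $Y$ being rigid. It is independent of the chain couplings. By (8) and (9), the true law of the hubs is likely to be within small total variation of the normalized measure $\pi\,e^{\mathcal Kx}$, where $x=\det\hat X\det\hat Y$. Lemma 3 with $u_i(x)=x\,\mathrm{artanh}|\mu_i|$ completes (ii). ∎

Part (ii) makes the overlap nearly constant across a link. For two replicas, define at each hub
$$
s_x=\det X_x^{(1)}\det X_x^{(2)},\qquad Q_x=X_x^{(1)}X_x^{(2)\mathsf T}.
$$
Let $\|\cdot\|$ be the root mean square over disorder and replicas, with the Frobenius norm for matrices. For exact frames $X,Y$ at $x,y$ we have $|Q_x-Q_y|=|X^{(1)\mathsf T}Y^{(1)}-X^{(2)\mathsf T}Y^{(2)}|$, and the same identity holds for determinants. Hence (8) and Lemma 4(ii) give, for linked hubs,
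$$
\|s_x-s_y\|\ \text{ is small for }T<T_2,\qquad\|Q_x-Q_y\|\ \text{ is small for }T<T_1. \tag{10}
$$
For any two hubs, up to small errors,
$$
[\langle\det X_x\det X_y\rangle^2]=1-\tfrac12\|s_x-s_y\|^2,\qquad
\sum_{a,b}[\langle X_x^a\cdot X_y^b\rangle^2]=3-\tfrac12\|Q_x-Q_y\|^2. \tag{11}
$$

Part (i) gives a percolation bound of Edwards–Sokal type [14]. Suppose the likely events in (i) and (8) hold for a link and its two hubs. On rigid pairs, write $W=\bar We^{\eta}$, with $\bar W$ invariant and $|\eta|\le\varepsilon$ small. Put $W_0=e^{-\varepsilon}\bar W$ on rigid pairs, and $W_0=0$ elsewhere. If one of the likely events fails, put $W_0\equiv0$.

Expand each factor as $W=W_0+(W-W_0)$. Call the link *closed* in the first term and *open* in the second. Given the hubs, the links are independent, and a link with $W_0>0$ is open with probability at most $2\varepsilon$.

The bound (8) is conditional on all other hubs, and the likely events involve only nearby couplings. So for $j$ links at mutual distance at least three,
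$$
[\Pr(\text{all }j\text{ links are open})]\le(Ce^{-c\ell})^j. \tag{12}
$$
Given the open links, each open cluster of hubs can be rotated separately without changing the measure, if $T>T_1$. It can also be inverted if $T>T_2$.

*Proof of Theorem 2.* Use one large $\ell$ on every edge. Add the bonds $X^1X^2$ and $X^2X^3$ to each hub, so that it is one of the triples in (2). These bonds do not affect (8).

A self-avoiding path of length $r$ in the base graph contains at least $r/C$ links at mutual distance at least three. At most $\Delta^r$ such paths start at a given vertex. By (12), connection probabilities decay exponentially for large $\ell$.

Given all hubs, the mean of a spin or of a chirality is a covariant function of boundedly many nearby hubs. Rotate or invert the clusters that meet those hubs. The correlation with a distant spin or chirality then averages to zero, unless one of these clusters reaches its neighborhood. This proves exponential decay, and hence the vanishing statements.

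If the base graph $(V,E)$ has spectral gap at least $\delta$, the Poincaré inequality gives
$$
\frac1{|V|^2}\sum_{x,y}\|s_x-s_y\|^2\le\frac2{\delta|V|}\sum_{xy\in E}\|s_x-s_y\|^2,
$$
and likewise for $Q$. By (10), the right side is below 1 for large $\ell$. Hubs form a fixed positive fraction of the sites and triples, and all terms in (2) are nonnegative. Equation (11) therefore proves order. ∎

*Proof of Theorem 1.* Take as base graph a binary tree with leaves at level 0. Links between levels $k-1$ and $k$ have $\ell_k=\lceil\sqrt k\,\rceil$. The errors $e^{-c\ell_k}$ are summable for every $c>0$, and such summation over levels is the device of Refs. [8,9]. A link of level $k$, or the auxiliary network of a hub of level $k$, has at most $e^{C\ell_k}$ spins and bonds.

Let $\Lambda_k$ consist of two copies of $\Lambda_{k-1}$ separated by a slab of thickness $\lceil e^{A_1\ell_k}\rceil$. The slabs are normal to the three axes in cyclic order. Take for $\Lambda_0$ a cube so large that every slab is at least as wide as it is thick. The sides of $\Lambda_k$ are then comparable to $L_k=2^{k/3}$. Adding the new copies on alternating sides makes the boxes exhaust $\mathbb Z^3$.

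Put the level-$k$ hub on three consecutive collinear sites of the slab, or of $\Lambda_0$ if $k=0$. Each of these sites has four free neighbors. One serves the auxiliary network, and the others serve the at most three links.

We represent every spin of these networks by a tree of strong lattice bonds, called *wires*, as in minor embedding [15]. Every bond is represented by one lattice bond with $w=1$ between the corresponding trees. The trees representing a hub spin in different networks share only the hub site, which is their root. All unused bonds have $w=0$.

There is room for this construction. Place spin number $i$ of a network on the row $\{(x,i,0)\}$. Let bond number $j$ leave the row of one endpoint at $x=j$, run in the plane $z=1$, and descend onto the other row. For large $A_1$, a hub, its auxiliary network and its two downward links then fit in their slab. Each child hub is connected by three wires of length $O(L_k)$. These run through the child's slab, which touches the parent's slab.

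Give the wires of level $k$ the strength $w=L_ke^{A_2\ell_k}$. There are at most $L_ke^{C\ell_k}$ wire bonds per hub of that level. Level $k$ thus contributes $L_k^{p-2}e^{O(\sqrt k)}$ to the volume average of $w^p$. This is summable for $p<2$.

We claim that, for large $A_2$, the wires are likely to change each $\ln W$ and each hub log-weight by only a constant plus a small amount. Flip spins along the trees, keeping the roots fixed, so that all wire couplings become positive. The remaining couplings are still independent standard Gaussians.

In one network, put $K_e=\beta w|g_e|$ for the wire bonds and $\sigma=\sum_e1/K_e$. Let $M'=\beta\sum|J|$ over its other bonds. Suppose there are $N_w$ wire bonds. It is likely that all their $|g_e|$ exceed $e^{-\ell_k}/N_w$. The sum of $1/|g_e|$, truncated at that level, has mean $O(N_w\ell_k^2)$. Markov's inequality now shows that $\sigma$ and $M'\sqrt\sigma$ are likely to be small, once $A_2$ is large.

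Consider the measure of the wires alone, with the roots fixed. Going outward, each spin $\vec S'$ has uniform azimuth about its predecessor $\vec S$. The variable $t=1-\vec S\cdot\vec S'$ is dominated by an exponential variable of mean $1/K_e$. For a unit vector $\vec u$ and $1\le y\le\sqrt{K_e}/2$, this gives
$$
\langle e^{y\vec u\cdot(\vec S'-\vec S)}\mid\vec S\rangle\le\langle e^{2y^2t}\rangle\le e^{4y^2/K_e}.
$$
Take $y=(4\sigma)^{-1/2}$ and multiply along a wire. The displacement $\vec d$ of any spin from its root then satisfies $\langle e^{y|\vec d|/\sqrt3}\rangle\le6e$.

Replacing every spin by its root changes $\beta\mathcal H$ on the other bonds by at most a weighted sum of the $|\vec d|$, with total weight $2M'$. By Hölder's and Jensen's inequalities, the log-weight changes by at most $CM'\sqrt\sigma$, uniformly in the roots. This proves the claim. Such changes preserve (8) and Lemma 4, so (10)–(12) hold on the cubic lattice.

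Let $T<T_2$, and choose $k$ large. Sum (10) along the tree. Any two level-$k$ hubs in any larger box satisfy
$$
\|s_x-s_y\|\le2\sum_{j>k}Ce^{-c\ell_j}\le\tfrac12 .
$$
These hubs are collinear triples of positive density, so (11) gives $\liminf q_{CG}^{(2)}>0$. For $T<T_1$, the same argument with $Q$ gives $\liminf q_{SG}^{(2)}>0$.

Now let $T>T_1$, and again fix a large $k$. Keep only the sites and triples that lie within a copy of $\Lambda_k$ and avoid the three wires leaving that copy. The discarded fraction of a large box is at most $\delta_k$, where $\delta_k\to0$. As the box grows, almost all remaining pairs lie in different copies.

If the link leaving a copy is closed, all kept spins of that copy can be rotated together without changing the measure. By (12),
$$
\limsup q_{SG}^{(2)}\le2\delta_k+Ce^{-c\ell_k}.
$$
Letting $k\to\infty$ gives $q_{SG}^{(2)}\to0$. For $T>T_2$, inversion gives the same bound for $q_{CG}^{(2)}$. ∎

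In summary, an isotropic nearest-neighbor Heisenberg model with independent centered Gaussian couplings on the cubic lattice can pass from a paramagnet to a CG and then to an SG. Both transitions occur at nonzero temperature, and their ratio can be any number above one. In particular, the pairs of temperatures estimated in Refs. [4,6] are realized exactly, and no argument based only on dimension, symmetry and independence of the couplings can force the two transitions to coincide.

The result falls short of settling the homogeneous model simulated in Refs. [3–6]. Theorem 1 uses a designed pattern of variances, and the order in Theorem 2 uses a non-Euclidean graph. For a cubic base graph, Theorem 2 gives a periodic 3D lattice with identically distributed couplings. At temperatures in $I$ between $T_1$ and $T_2$, its spin correlations decay exponentially. By (10) and (11), its hub chiral correlations stay above $1/2$ out to distances of order $e^{c\ell}$. Whether they persist to infinite distance remains open, as does the corresponding question for the 3D Ising SG.

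---

[1] H. Kawamura, Phys. Rev. Lett. **68**, 3785 (1992).

[2] H. Kawamura, J. Phys. Soc. Jpn. **79**, 011007 (2010); arXiv:0907.4218.

[3] L. W. Lee and A. P. Young, Phys. Rev. Lett. **90**, 227203 (2003).

[4] D. X. Viet and H. Kawamura, Phys. Rev. Lett. **102**, 027202 (2009); arXiv:0808.3328.

[5] L. A. Fernandez, V. Martin-Mayor, S. Perez-Gaviro, A. Tarancon and A. P. Young, Phys. Rev. B **80**, 024422 (2009); arXiv:0905.0322.

[6] T. Ogawa, K. Uematsu and H. Kawamura, Phys. Rev. B **101**, 014434 (2020); arXiv:1912.02502.

[7] T. Horiguchi and T. Morita, J. Phys. Soc. Jpn. **59**, 888 (1990).

[8] P. Collet and J.-P. Eckmann, Commun. Math. Phys. **93**, 379 (1984).

[9] Y. R. Pei, arXiv:2609.38220.

[10] L. Messio *et al.*, Phys. Rev. B **78**, 054435 (2008); arXiv:0806.2259.

[11] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Sec. VII.7.

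[12] J. C. Slonczewski, Phys. Rev. Lett. **67**, 3172 (1991).

[13] H. Kesten and B. P. Stigum, Ann. Math. Statist. **37**, 1463 (1966).

[14] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[15] V. Choi, Quantum Inf. Process. **7**, 193 (2008).
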